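# The planar HCIZ integral and the dispersionless Toda hierarchy: a proof from one determinant identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zinn-Justin showed that the large-$N$ free energy of the Harish-Chandra–Itzykson–Zuber (HCIZ) integral is a tau function of the dispersionless 2D Toda hierarchy, with string equation $\{u^{-1},v^{-1}\}=1$. We give a short elementary proof. The Desnanot–Jacobi identity, applied to the HCIZ determinant, gives both the existence of the limit and the whole hierarchy. The string equation comes from adding a scalar to one of the two matrices.

## 1. Known results and what is new

For diagonal $n\times n$ matrices $A,B$ and $\hbar>0$, let
$$
I_n(A,B)=\int_{U(n)}\exp\big(\hbar^{-1}\operatorname{Tr}A\Omega B\Omega^*\big)\,d\Omega ,
$$
with normalized Haar measure. The theorem of Zinn-Justin [ZJ] concerns $\lim N^{-2}\log I_N$, with $\hbar=1/N$, as a power series in the moments of $A$ and $B$.

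**Known proofs.**

- In [ZJ], a character expansion turns $I_N$ into an auxiliary two-matrix model. Its biorthogonal polynomials give Toda Lax operators and a commutation relation between their one-sided inverses. A classical limit is then taken. The regularity of this limit is assumed, and the dispersionless Fay identity is quoted.
- The finite-$N$ hierarchy also follows from determinant identities, as Zinn-Justin and Zuber observed [ZZ], or from the theory of hypergeometric tau functions [OS, GH]. To pass to the dispersionless hierarchy as in [TT], one must know that the limit exists. Collins proved this by Weingarten calculus [C]. Goulden, Guay-Paquet and Novak identified the coefficients with monotone Hurwitz numbers [GGN].
- Bonzom, Chapuy, Charbonnier and Garcia-Failde proved formulas for the spectral curve and the two-point function of a class of weighted Hurwitz numbers that contains this case [BCCG, Theorems 2.5 and 2.7]. They use slice decompositions of planar constellations and an algebraic passage from polynomial to rational weights.

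**What is new.** The theorem is Zinn-Justin's, and our contribution is the proof. To my knowledge, two of its arguments are new.

1. A confluent case of the Desnanot–Jacobi identity is a recursion, (9) below, that visibly creates no pole at $\hbar=0$. So the identity that gives the hierarchy also proves that the limit exists.
2. The spectral curve and the string equation are read off, after the limit has been taken, from the relation $I_n(A+c,B)=e^{c\operatorname{Tr}B/\hbar}I_n(A,B)$.

The proof needs no characters, auxiliary matrix model, orthogonal polynomials, finite-$N$ Lax operators, Weingarten calculus or maps. It quotes no theorem on integrable hierarchies.

Some of its devices are standard. Eigenvalues are used as Miwa variables [M], and dispersionless Hirota equations arise as limits of Fay-type identities as in [TT]. The chain-rule argument in Step 4 follows Teo [T, Proposition 3.1]. All of this is carried out in full below.

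**Inputs.** Besides the fundamental theorem on symmetric polynomials, we use two classical facts.

*The HCIZ formula* [HC, IZ]. If $A_i,B_i$ are the eigenvalues and $\Delta(A)=\prod_{i<j}(A_j-A_i)$, then
$$
I_n(A,B)=c_n\,\frac{\det(e^{A_iB_j/\hbar})}{\Delta(A)\Delta(B)},\qquad c_n=\hbar^{n(n-1)/2}\prod_{k=1}^{n-1}k!.
$$

*The Desnanot–Jacobi identity* [B]. Let $M$ be a square matrix of size $n+2$ with upper left $n\times n$ block $M^0$. For $i,j\in\{1,2\}$, let $M^{ij}$ be $M^0$ bordered by row $n+i$ and column $n+j$. Then
$$
\det M^{11}\det M^{22}-\det M^{12}\det M^{21}=\det M^0\det M .
$$

## 2. The theorem

### The free energy

Put
$$
s=n\hbar,\qquad t_q=\frac{\hbar}{q}\operatorname{Tr}A^q,\qquad \bar t_q=\frac{\hbar}{q}\operatorname{Tr}B^q\qquad(q\ge1).
$$
The bar does not denote complex conjugation. Consider the Taylor series
$$
f=\hbar^2\log I_n=\sum_{d\ge1}f_d ,
$$
where $f_d$ has degree $d$ in $A$ and degree $d$ in $B$. It is symmetric in each set of eigenvalues. So for $n\ge d$ it is a unique polynomial in the *times* $t,\bar t$, with coefficients depending on $s$ and $\hbar$. Giving $t_q$ bidegree $(q,0)$ and $\bar t_q$ bidegree $(0,q)$, the polynomial $f_d$ has bidegree $(d,d)$.

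Part (A) of the theorem shows that the *planar free energy*
$$
F=\sum_{d\ge1}F_d,\qquad F_d=f_d\big|_{\hbar=0},
$$
exists and has coefficients in $\mathbb Q[s^{\pm1}]$. At $s=1$ it is the large-$N$ series of [ZJ], in the normalized moments $\theta_q=qt_q$ and $\bar\theta_q=q\bar t_q$.

Replacing $(\hbar,A,B)$ by $(\lambda\hbar,\lambda^{1/2}A,\lambda^{1/2}B)$ leaves $I_n$ unchanged, so $F(s,t_q,\bar t_q)=s^2F(1,s^{-1-q/2}t_q,s^{-1-q/2}\bar t_q)$. Therefore
$$
\mathcal F=F-\tfrac12s^2\log s+\tfrac34(s^2-1)
$$
is exactly the function of [ZJ, §4.2], where $s$ is called $\nu$. Note that $\partial_s^2(\mathcal F-F)=-\log s$.

### The Lax functions

Write $\partial_q=\partial/\partial t_q$, $\bar\partial_q=\partial/\partial\bar t_q$ and
$$
\nabla(a)=\sum_{q\ge1}\frac{a^q}{q}\partial_q,\qquad \bar\nabla(b)=\sum_{q\ge1}\frac{b^q}{q}\bar\partial_q .
$$
Define
$$
r=e^{\frac12\partial_s^2\mathcal F},\qquad x(a)=ra\,e^{\nabla(a)\partial_s\mathcal F},\qquad y(b)=rb\,e^{\bar\nabla(b)\partial_s\mathcal F}.\tag{1}
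$$
Let $\alpha=r^{-1}z^{-1}+O(z^{-2})$ and $\beta=r^{-1}z+O(z^2)$ be the series determined by
$$
x(\alpha)=1/z,\qquad y(\beta)=z .
$$
The Lax functions are
$$
u=1/\alpha=rz+\sum_{k\ge0}u_kz^{-k},\qquad v=1/\beta=rz^{-1}+\sum_{k\ge0}v_kz^{k}.
$$

A given monomial in the times occurs in $\partial_qF$ for at most one $q$, because $F_d$ has bidegree $(d,d)$. Thus $x(a)$ is a power series in the times with coefficients polynomial in $a$, and it equals $s^{-1/2}a$ at $t=\bar t=0$. The same holds for $y(b)$. Inverting order by order, we see that $\alpha,\beta,u,v$ are units of the ring $\mathbb Q[s^{\pm1/2},z^{\pm1}][[t,\bar t]]$. The substitutions $z=1/x(a)$ and $z=y(b)$ are invertible changes of variable.

We compute in this ring. Subscripts such as $>0$, $0$, $\le0$ select powers of $z$. As in [ZJ], put
$$
g_+=g_{>0}+\tfrac12g_0,\qquad g_-=g_{<0}+\tfrac12g_0,\qquad \{g,h\}=z(\partial_sg\,\partial_zh-\partial_zg\,\partial_sh).
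$$
Finally, the resolvents are
$$
G(a)=\frac sa+\sum_{q\ge1}\frac{qt_q}{a^{q+1}},\qquad \bar G(b)=\frac sb+\sum_{q\ge1}\frac{q\bar t_q}{b^{q+1}} .
$$

**Theorem.**

**(A) The limit exists.** For each $d$ and all large $n$, the coefficients of $f_d$ are given by fixed elements of
$$
R=\mathbb Q\big[s,\ \hbar,\ (s+k\hbar)^{-1}:k\in\mathbb Z\big].
$$
In particular they are regular at $\hbar=0$.

**(B) $\mathcal F$ is a dispersionless Toda tau function.** That is, it satisfies the dispersionless Hirota equations (in the form of [NZ, (1.1)–(1.3)]):
$$
1-e^{-\nabla(a)\bar\nabla(b)\mathcal F}=x(a)y(b),\tag{2}
$$
$$
e^{\nabla(a)\nabla(c)\mathcal F}=r\,\frac{1/x(a)-1/x(c)}{1/a-1/c},\qquad
e^{\bar\nabla(b)\bar\nabla(c)\mathcal F}=r\,\frac{1/y(b)-1/y(c)}{1/b-1/c}.\tag{3}
$$

**(C) Lax equations.** For $w\in\{u,v\}$ and $q\ge1$,
$$
\partial_qw=\{w,(u^q)_+\},\qquad \bar\partial_qw=\{(v^q)_-,w\}.\tag{4}
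$$

**(D) String equation.** We have $\{u^{-1},v^{-1}\}=1$. In integrated form,
$$
\beta=G(\alpha)_{>0}=G(\alpha)+\sum_{q\ge1}\alpha^{q-1}\partial_qF,\tag{5}
$$
$$
\alpha=\bar G(\beta)_{<0}=\bar G(\beta)+\sum_{q\ge1}\beta^{q-1}\bar\partial_qF.\tag{6}
$$

*Remark.* As in [ZJ], these are identities of power series in infinitely many independent times. That the series $F$ also sums to the numerical limit is a separate fact, taken for granted in [ZJ] and not used here. It is proved in [CGM]: if $A_N,B_N$ are uniformly bounded Hermitian matrices with convergent moments, then $N^{-2}\log I_N(\gamma A_N,B_N)\to\sum_d\gamma^dF_d$ for small real $\gamma$.

## 3. Proof

Since $I_n(A,B)=I_n(B,A)$, there is a *mirror symmetry* $t\leftrightarrow\bar t$, $z\leftrightarrow1/z$. It fixes $\mathcal F$, exchanges $x\leftrightarrow y$ and $\alpha\leftrightarrow\beta$, and reverses the sign of the bracket. So we need only prove one formula of each mirror pair.

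### Step 1. The determinant identity

Append eigenvalues $a_1,a_2$ to $A$ and $b_1,b_2$ to $B$. Write
$$
I=I_n(A,B),\qquad I^{ij}=I_{n+1}(A\oplus a_i,B\oplus b_j),\qquad I^+=I_{n+2}(A\oplus a_1\oplus a_2,\,B\oplus b_1\oplus b_2).
$$
We have $c_nc_{n+2}/c_{n+1}^2=(n+1)\hbar=s+\hbar$ and
$$
\Delta(A)\,\Delta(A\oplus a_1\oplus a_2)=(a_2-a_1)\,\Delta(A\oplus a_1)\,\Delta(A\oplus a_2).
$$
So the Desnanot–Jacobi identity for the HCIZ determinant reads
$$
1-\frac{I^{12}I^{21}}{I^{11}I^{22}}=\frac{(a_1-a_2)(b_1-b_2)}{s+\hbar}\,\frac{I\,I^+}{I^{11}I^{22}}.\tag{7}
$$

Appending a pair $(a,b)$ adds $\hbar$ to $s$, adds $\hbar a^q/q$ to $t_q$, and adds $\hbar b^q/q$ to $\bar t_q$. With $E$ the shift $s\mapsto s+\hbar$, it therefore acts on $f$ by
$$
T(a,b)=E\,e^{\hbar\nabla(a)}e^{\hbar\bar\nabla(b)} .
$$
Put $\delta(a,b)=(T(a,b)-1)/\hbar$. Since $I=e^{f/\hbar^2}$, equation (7) becomes
$$
1-\exp\Big(-E\,\frac{e^{\hbar\nabla(a_1)}-e^{\hbar\nabla(a_2)}}{\hbar}\,\frac{e^{\hbar\bar\nabla(b_1)}-e^{\hbar\bar\nabla(b_2)}}{\hbar}\,f\Big)
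=\frac{(a_1-a_2)(b_1-b_2)}{s+\hbar}\,e^{\delta(a_1,b_1)\delta(a_2,b_2)f}.\tag{8}
$$
Give $a_i$ bidegree $(1,0)$ and $b_i$ bidegree $(0,1)$, so that the shifts preserve bidegree. Each bihomogeneous component of (8) involves finitely many times, and these are algebraically independent for large $n$. So each component is a polynomial identity in $t,\bar t,a_i,b_i$, valid whenever $s/\hbar$ is a large enough integer.

### Step 2. The limit exists

Divide (8) by $(a_1-a_2)(b_1-b_2)$, set $a_1=a_2=a$ and $b_1=b_2=b$, and apply $T^{-1}=T(a,b)^{-1}$. With $\delta=\delta(a,b)$, this gives
$$
\sum_{p,q\ge1}a^{p-1}b^{q-1}\,\partial_p\bar\partial_qf=\frac1s\,\exp\big(T^{-1}\delta^2f\big).\tag{9}
$$

The map $T$ is an automorphism of the ring $R[t,\bar t,a,b]$. It is the identity modulo $\hbar$, because
$$
\frac1{s+(k+1)\hbar}-\frac1{s+k\hbar}=\frac{-\hbar}{(s+k\hbar)(s+(k+1)\hbar)} .
$$
Hence $\delta$ preserves this ring too.

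Now take the component of (9) of bidegree $(d-1,d-1)$. Its left side involves only $f_d$, and its right side involves only $f_1,\dots,f_{d-1}$. By induction on $d$, every $\partial_p\bar\partial_qf_d$ has coefficients in $R$. Every monomial of $f_d$ contains some $t_p$ and some $\bar t_q$, so $f_d$ has coefficients in $R$. This proves (A).

For example, the first two steps of the recursion give
$$
f_1=\frac{t_1\bar t_1}{s},\qquad f_2=\frac{(2st_2-t_1^2)(2s\bar t_2-\bar t_1^2)}{2s^2(s^2-\hbar^2)} .
$$

### Step 3. The Hirota equations

By (A), the coefficients of both sides of (8) lie in $R$. They agree whenever $s/\hbar$ is a large integer, so they agree as rational functions, and we may set $\hbar=0$. By Taylor's formula, $\delta(a,b)$ then becomes
$$
D(a,b)=\partial_s+\nabla(a)+\bar\nabla(b).
$$
Passing from $F$ to $\mathcal F$ absorbs the factor $1/s$, and we obtain
$$
1-e^{-(\nabla(a_1)-\nabla(a_2))(\bar\nabla(b_1)-\bar\nabla(b_2))\mathcal F}=(a_1-a_2)(b_1-b_2)\,e^{D(a_1,b_1)D(a_2,b_2)\mathcal F}.\tag{10}
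$$

Setting $a_2=b_2=0$ gives (2).

Next set $(a_1,a_2,b_2)=(c,a,0)$ and take the coefficient of $b_1$:
$$
(\nabla(c)-\nabla(a))\bar\partial_1\mathcal F=(c-a)\,e^{(\partial_s+\nabla(a))(\partial_s+\nabla(c))\mathcal F}.
$$
At $a=0$ this says $\nabla(c)\bar\partial_1\mathcal F=rx(c)$. So the left side equals $r(x(c)-x(a))$. Since $e^{(\partial_s+\nabla(a))\partial_s\mathcal F}=rx(a)/a$, we get
$$
e^{(\partial_s+\nabla(a))\nabla(c)\mathcal F}=\frac{1-x(c)/x(a)}{1-c/a}.\tag{11}
$$
Dividing by $e^{\partial_s\nabla(c)\mathcal F}=x(c)/(rc)$ gives (3). This proves (B).

### Step 4. The Lax equations

Take logarithms, as power series in $c$, of (2) at $(a,b)=(c,\beta)$ and of (11) at $a=\alpha$. Since $y(\beta)=1/x(\alpha)=z$,
$$
\bar\nabla(\beta)\nabla(c)\mathcal F=-\log(1-zx(c)),
$$
$$
(\partial_s+\nabla(\alpha))\nabla(c)\mathcal F=\log(1-zx(c))-\log(1-cu).
$$
Add these equations and take the coefficient of $c^q/q$:
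$$
u^q=\underbrace{\bar\nabla(\beta)\,\partial_qF}_{(u^q)_{>0}}+\underbrace{\partial_s\partial_qF}_{(u^q)_0}+\underbrace{\nabla(\alpha)\,\partial_qF}_{(u^q)_{<0}}.\tag{12}
$$
The three parts are as labelled because $\beta$ contains only positive powers of $z$, and $\alpha$ only negative ones.

Let $H(z)=(u^q)_+$. By (12),
$$
H(y(b))=\big(\tfrac12\partial_s+\bar\nabla(b)\big)\partial_q\mathcal F,\qquad
H(1/x(a))=a^{-q}-\big(\tfrac12\partial_s+\nabla(a)\big)\partial_q\mathcal F .
$$
Let $(w,\zeta)$ be either $(\beta,y(b))$ or $(\alpha,1/x(a))$. Differentiate the corresponding formula in $s$, at fixed $b$ or $a$, and compare with (1). In both cases
$$
\frac{\partial_q\zeta}{\zeta}=\partial_s\big[H(\zeta)\big]=(\partial_sH)(\zeta)+(\partial_zH)(\zeta)\,\partial_s\zeta .
$$
Also $w(\zeta)$ equals $b$ or $a$, so it does not depend on $s$ or $t_q$. At $z=\zeta$ we therefore have $\partial_sw=-\partial_zw\,\partial_s\zeta$ and
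$$
\partial_qw=-\partial_zw\,\partial_q\zeta=z(\partial_sw\,\partial_zH-\partial_zw\,\partial_sH)=\{w,H\}.
$$
The substitution $z=\zeta$ is invertible, so this holds identically in $z$ for $w=\alpha,\beta$. Both sides are derivations in $w$, so it holds for $w=u,v$ as well. This proves (C).

### Step 5. The string equation

Write $G(a)=\sum_{q\ge1}g_qa^{-q}$, so that $g_1=s$ and $g_{q+1}=qt_q$. Under $A\mapsto A+c$, the derivative of $t_q$ at $c=0$ is $\hbar\operatorname{Tr}A^{q-1}=g_q$. Differentiating the relation $I_n(A+c,B)=e^{c\operatorname{Tr}B/\hbar}I_n(A,B)$ thus gives $\sum_qg_q\partial_qf=\bar t_1$. At $\hbar=0$,
$$
\sum_{q\ge1}g_q\,\partial_qF=\bar t_1.\tag{13}
$$

Apply to (13) the derivation $\bar\nabla(\beta)$, which kills $g_q$. Separately, apply the derivation $\partial_s+\nabla(\alpha)$, which sends $g_q$ to $\alpha^{q-1}$. By (12), the two results are
$$
G(\alpha)_{>0}=\beta,\qquad G(\alpha)_{\le0}+\sum_{q\ge1}\alpha^{q-1}\partial_qF=0 .
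$$
This is (5), and (6) is its mirror image.

The only explicit dependence of $G$ on $s$ is the term $s/a$. Hence $\{\alpha,G(\alpha)\}=\{\alpha,s\}/\alpha$, and
$$
\{\alpha,\beta\}=-\frac{z\,\partial_z\alpha}{\alpha}-\{\alpha,G(\alpha)_{\le0}\}.
$$
The first term on the right is $1$ plus negative powers of $z$. The second contains only negative powers. So $\{\alpha,\beta\}-1$ contains only negative powers of $z$.

But $\{\alpha,\beta\}-1$ is fixed by the mirror symmetry, which exchanges negative and positive powers. Therefore it vanishes, and $\{u^{-1},v^{-1}\}=1$. This proves (D) and the theorem. ∎

## 4. The explicit formulas

For completeness we deduce the exact results of [ZJ, §§4–5]. They are stated at $s=1$.

### Finitely many nonzero moments

Suppose $\theta_q=0$ for $q>\ell$ and $\bar\theta_q=0$ for $q>\bar\ell$. By (5) and (6),
$$
\alpha=\sum_{k=1}^{\bar\ell+1}\alpha_kz^{-k},\qquad \beta=\sum_{k=1}^{\ell+1}\beta_kz^k,\qquad \alpha_1=\beta_1=1/r .
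$$
So the spectral curve $(\alpha,\beta)$ is rational.

Comparing coefficients in $\beta=G(\alpha)_{>0}$ and $\alpha=\bar G(\beta)_{<0}$ gives a finite system
$$
\alpha_1-1/\alpha_1=\cdots,\qquad \alpha_k=\cdots,\qquad\beta_k=\cdots\qquad(k\ge2).
$$
The right sides are linear forms in the moments, with coefficients polynomial in the unknowns and $1/\alpha_1$. At zero moments, where $\alpha_1=1$, the Jacobian is $\operatorname{diag}(2,1,\dots,1)$. The system therefore determines the $\alpha_k,\beta_k$ uniquely, as algebraic functions analytic near the origin. By (5), each $\partial_qF$ is a coefficient in the expansion of $\beta$ in powers of $\alpha$, so it is algebraic too.

### Only $\bar\theta_1$ nonzero among the $\bar\theta_q$

By (6), $\alpha=r^{-1}z^{-1}+\bar\theta_1r^2z^{-2}$, so
$$
u=\frac{rz}{1+\bar\theta_1r^3/z},\qquad [z^1]\,u^{q+1}=(-1)^q\binom{2q}{q}\bar\theta_1^{\,q}r^{4q+1}.
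$$
Put $\psi=r^2$. The coefficient of $z$ in (5), multiplied by $r$, gives
$$
1=\psi+\sum_{q\ge1}(-1)^q\binom{2q}{q}\theta_q\bar\theta_1^{\,q}\,\psi^{2q+1}.
$$
Here $\partial_1\bar\partial_1F=\psi$ by (2), and $\partial_1^2F=\bar\theta_1^2\psi^4$ by the coefficient of $z^{-1}$ in (12) with $q=1$.

Suppose also that $\theta_q=0$ for $q\ge2$. Then $F$ depends only on $X=\theta_1\bar\theta_1$, and $\psi=1+2X\psi^3$. The function $\xi=X\,dF/dX$ satisfies $d\xi/dX=\psi$, so Lagrange inversion gives
$$
\xi=\sum_{k\ge0}\frac{2^k(3k)!}{(k+1)!\,(2k+1)!}\,X^{k+1}.
$$
Integrating $\psi\,dX$ with $X=(\psi-1)/(2\psi^3)$ gives $\xi=(\psi-1)(3-\psi)/(4\psi^2)$. These two expressions parametrize the cubic
$$
16\xi^3+8\xi^2+(1-36X)\xi+X(27X-1)=0 .
$$

### Derivatives at $t=0$

Let $K(a)=s/a+\cdots$ be the compositional inverse of $\bar G$. At $s=1$ its coefficients are the free cumulants of $B$. Write $K_i=K(a_i)$. Then, at $t=0$ and $s=1$,
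$$
\frac{d}{da}\nabla(a)F=K(a)-\frac1a,\qquad
\nabla(a_1)\nabla(a_2)F=\log\frac{K_1-K_2}{1/a_1-1/a_2},
$$
$$
\nabla(a_1)\nabla(a_2)\nabla(a_3)F=1+\sum_{i=1}^3\frac{K'(a_i)}{\prod_{j\ne i}(K_i-K_j)} .
$$

*Proof.* Keep $s$ free. Since $F$ vanishes at $t=0$, there we have $r=s^{-1/2}$ and $\beta=s^{1/2}z$, and (6) gives $\alpha=\bar G(\beta)$. So $\beta=K(\alpha)$ and $r/x(a)=K(a)/s$. The first two formulas are now (5) and (3).

For the third, return to general $t$. Put $W_i=r/x(a_i)=a_i^{-1}e^{-\nabla(a_i)\partial_sF}$, and let a dot denote $\partial_s$. By (3), for $i=1,2$,
$$
\nabla(a_3)W_i=-W_i\,\frac{\dot W_i-\dot W_3}{W_i-W_3}.
$$
Applying $\nabla(a_3)$ to the logarithm of (3) therefore gives
$$
\nabla(a_1)\nabla(a_2)\nabla(a_3)F=\frac{\nabla(a_3)(W_1-W_2)}{W_1-W_2}=-\sum_{i=1}^3\frac{W_i\dot W_i}{\prod_{j\ne i}(W_i-W_j)} .
$$
At $t=0$ we have $W_i=K_i/s$. Differentiating $\bar G(K(a))=a$ in $s$ and in $a$ gives $\dot K=-K'/K$. Hence $-W_i\dot W_i=K'(a_i)+K_i^2$ at $s=1$. Finally, $\sum_iK_i^2/\prod_{j\ne i}(K_i-K_j)=1$ by Lagrange interpolation. ∎

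## References

- [B] D. M. Bressoud, *Proofs and Confirmations*, Cambridge University Press, 1999.
- [BCCG] V. Bonzom, G. Chapuy, S. Charbonnier, E. Garcia-Failde, *Topological recursion for Orlov–Scherbin tau functions, and constellations with internal faces*, arXiv:2206.14768.
- [C] B. Collins, *Moments and cumulants of polynomial random variables on unitary groups, the Itzykson–Zuber integral, and free probability*, Int. Math. Res. Not. (2003), math-ph/0205010.
- [CGM] B. Collins, A. Guionnet, E. Maurel-Segala, *Asymptotics of unitary and orthogonal matrix integrals*, Adv. Math. 222 (2009), math/0608193.
- [GGN] I. P. Goulden, M. Guay-Paquet, J. Novak, *Monotone Hurwitz numbers and the HCIZ integral*, arXiv:1107.1015.
- [GH] M. Guay-Paquet, J. Harnad, *2D Toda τ-functions as combinatorial generating functions*, arXiv:1405.6303.
- [HC] Harish-Chandra, *Differential operators on a semisimple Lie algebra*, Amer. J. Math. 79 (1957), 87–120.
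- [IZ] C. Itzykson, J.-B. Zuber, *The planar approximation II*, J. Math. Phys. 21 (1980), 411–421.
- [M] T. Miwa, *On Hirota's difference equations*, Proc. Japan Acad. Ser. A 58 (1982), 9–12.
- [NZ] S. M. Natanzon, A. V. Zabrodin, *Symmetric solutions to dispersionless 2D Toda hierarchy, Hurwitz numbers and conformal dynamics*, arXiv:1302.7288.
- [OS] A. Yu. Orlov, D. M. Scherbin, *Hypergeometric solutions of soliton equations*, Theor. Math. Phys. 128 (2001), 906–926.
- [T] L.-P. Teo, *Analytic functions and integrable hierarchies: characterization of tau functions*, hep-th/0305005.
- [TT] K. Takasaki, T. Takebe, *Integrable hierarchies and dispersionless limit*, Rev. Math. Phys. 7 (1995), 743–808.
- [ZJ] P. Zinn-Justin, *HCIZ integral and 2D Toda lattice hierarchy*, Nucl. Phys. B 634 (2002), 417–432, math-ph/0202045.
- [ZZ] P. Zinn-Justin, J.-B. Zuber, *On some integrals over the U(N) unitary group and their large N limit*, J. Phys. A 36 (2003), math-ph/0209019.
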